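\documentclass[a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb, amsthm, mathrsfs}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{thm}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\dd}{\mathrm d}
\newcommand{\sO}{\mathscr O}
\newcommand{\sT}{\mathscr T}
\newcommand{\mm}{\mathfrak m}
\newcommand{\HH}{\mathrm H}
\newcommand{\germ}{(0 \in X)}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\divisor}{div}
\DeclareMathOperator{\dlog}{dlog}

\title[The Lipman--Zariski conjecture via two-forms]{The Lipman--Zariski conjecture for tame log canonical surfaces, via two-forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

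\begin{document}

\begin{abstract}
Graf proved that in positive characteristic, a tame log canonical surface singularity with free tangent sheaf is either smooth or a rational double point from an explicit list.
We give a short proof based on comparing the pole orders of two $2$-forms.
It does not lift vector fields to a resolution, and it uses no previous extension theorem, no Minimal Model Program and no computer algebra.
\end{abstract}

\maketitle

\section{Introduction}

A singularity $\germ$ is said to satisfy the LZ (Lipman--Zariski) conjecture if freeness of the tangent sheaf $\sT_X$ implies that $X$ is smooth.
Complex log canonical singularities have this property by Druel~\cite{Dru14} and Graf--Kov\'acs~\cite{GK14}, while a counterexample among general normal complex surfaces has recently been announced~\cite{Ope26}.
In characteristic $p > 0$, counterexamples such as $xy = z^p$ go back to Lipman~\cite{Lip65}.

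Graf~\cite{Gra22} showed that there are very few counterexamples among the log canonical surface singularities that are \emph{tame} (Definition~\ref{tame}).
This note contains a simpler proof of his theorems.
We work over an algebraically closed field $k$ of characteristic $p > 0$, and we begin with a general criterion.

\begin{prp}[Logarithmic extension and tameness imply LZ] \label{criterion}
A tame normal surface singularity that has logarithmic extension for $1$-forms satisfies the LZ conjecture.
\end{prp}

In~\cite[Prop.~1.1]{Gra22} there is a third hypothesis, ``almost equivariance'': the vector fields that lift to the minimal good resolution should have codimension at most one among all vector fields.
Without it, only differential forms have to be studied.
We do this in Theorem~\ref{ext}, and obtain the two main results~\cite[Thms.~1.4 and~1.6]{Gra22}.

\begin{thm}[Rational double points] \label{rdp}
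The LZ conjecture holds for every rational double point (RDP) whose type and characteristic do not occur in the list
\begin{equation} \label{list}
\begin{gathered}
A_n \;\; (p \mid n + 1), \qquad D_n \;\; (n \ge 4, \; p = 2), \\
E_6, \, E_7 \;\; (p = 2, 3), \qquad E_8 \;\; (p = 2, 3, 5).
\end{gathered}
\end{equation}
For every type and characteristic in the list, it fails for at least one RDP.
\end{thm}

\begin{thm}[Log canonical surfaces] \label{lc}
Let $\germ$ be a tame log canonical surface singularity such that $\sT_X$ is free.
Then $X$ is smooth, or it is an RDP from the list~\eqref{list}.
\end{thm}

The proof also explains the list.
A prime occurs in it exactly if it divides the determinant of the intersection matrix, or is at most the multiplicity of the fundamental cycle at the branch vertex of the Dynkin diagram.

Only fourteen singularities in~\eqref{list} are tame.
Inspecting them gives the following refinement~\cite[Cors.~1.7 and~1.8]{Gra22}.
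We do this by hand in Appendix~\ref{app}, which is not needed for the results above.

\begin{cor}[The tame exceptions] \label{seven}
In the notation of~\cite{Art77}, the tame log canonical surface singularities violating the LZ conjecture are
\[ E_6^0, E_8^0, E_8^1, E_8^2 \;\; (p = 2), \qquad E_7^0, E_8^0 \;\; (p = 3), \qquad E_8^0 \;\; (p = 5). \]
No tame $F$-pure normal surface singularity violates it.
\end{cor}

\begin{rem}[$F$-pure surfaces]
Graf asked for a proof of the last assertion that avoids explicit equations, noting that $F$-pure singularities need not be almost equivariant.
Kawakami has now shown, without classification, that normal $F$-pure surfaces have logarithmic extension for $1$-forms~\cite[Thm.~A]{Kaw26}.
For points of algebraic surfaces, his theorem and Proposition~\ref{criterion} together give such a proof.
\end{rem}

\subsection*{Relation to earlier work}

The proof in~\cite{Gra22} has two large inputs.
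One is the extension theorem of~\cite{Gra21}, which rests on the Minimal Model Program, residue sequences on dlt pairs and the classification of log canonical surface pairs, and whose proof has to be revisited for $p = 3, 5$.
The other consists of Wahl's results on lifting vector fields~\cite{Wah75}, applied separately to RDPs, simple elliptic singularities and cusps.
We replace the first input by Theorem~\ref{ext} and dispense with the second.
For the RDPs in question, logarithmic extension can also be deduced from Wahl's vanishing theorems~\cite{Wah75, Hir19}, or, once their $F$-purity is established, from Kawakami's work on the Cartier operator~\cite{Kaw22, Kaw26}.
We use neither approach.

Several steps below are known, and we include their proofs.
The first paragraph of the proof of Theorem~\ref{ext} is Graf's argument for the case where $-(K_Y + E)$ is nef, see~\cite[Introduction and Thm.~6.1]{Gra21}.
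Testing a form $\alpha$ by means of $\dd\alpha$ and $\dd h \wedge \alpha$ is an idea from characteristic zero, see van Straten--Steenbrink~\cite{vSS85} and especially Kebekus--Schnell~\cite[Thms.~1.1 and~1.2]{KS21}.
Step~1 in the proof of Proposition~\ref{criterion} reproves~\cite[Thm.~1.3]{Gra21} in our setting; its complex predecessors are~\cite[Lemma~1.3]{Wah85} and~\cite[Thm.~3.1]{GK14}.
Step~2 is an analogue for forms of the determinant argument for vector fields in~\cite[Sec.~3]{Dru14}.
The division into two cases in the proof of Theorem~\ref{lc} follows~\cite{Gra22}.
To our knowledge, the numerical criterion of Theorem~\ref{ext} and the removal of almost equivariance are new.

\section{Definitions and standard facts}

As in~\cite{Gra22}, a \emph{normal surface singularity} $\germ$ is the spectrum of an excellent normal local $k$-algebra $(R, \mm)$ of dimension two with residue field $k$.
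Put $U = X \setminus \{0\}$, so that $\HH^0(U, \sO_U) = R$.
For a resolution $Y \to X$, we write $E = \sum E_i$ for the reduced exceptional divisor and regard forms on $U = Y \setminus E$ as rational forms on~$Y$.
The ring $R$ is $F$-finite~\cite{Kun76}.
Hence K\"ahler differentials behave as on varieties: they are coherent and commute with completion, and $\Omega_Y^1$ is locally free on the differentials of local parameters.

We use the following facts, for which see~\cite{Lip69, Lip78}.
The curve $E$ is connected and the matrix $(E_i \cdot E_j)$ is negative definite.
Every resolution factors through the minimal one, on which $K_Y \cdot E_i \ge 0$ for all~$i$.
By repeatedly blowing up singular points of $E$ one reaches a \emph{log resolution}, where $E$ has simple normal crossings.

\begin{dfn}[Tameness] \label{tame}
The singularity $\germ$ is \emph{tame} if $p \nmid \det(E_i \cdot E_j)$.
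Blowing up a point only changes the sign of the determinant, so the choice of resolution does not matter.
\end{dfn}

\begin{dfn}[Logarithmic extension]
The singularity $\germ$ has \emph{logarithmic extension for $1$-forms} if $\HH^0(U, \Omega_U^1) = \HH^0 \big( Y, \Omega_Y^1(\log E) \big)$ for some log resolution~$Y$.
\end{dfn}

If $\sT_X$ is free, then $\Omega_U^1$ has a global basis $\alpha_1, \alpha_2$, and the $2$-form
\[ \omega = \alpha_1 \wedge \alpha_2 \]
has no zeros on $U$.
Every $2$-form on $U$ then lies in $R \cdot \omega$.
On any resolution, $\divisor \omega$ is a canonical divisor supported on $E$, and its coefficients are the discrepancies.
So $X$ is log canonical if and only if $\omega$ has at most simple poles on every resolution.

The RDPs are the singular points whose minimal resolution satisfies $K_Y \cdot E_i = 0$ for all~$i$.
This resolution is a log resolution, and the $E_i$ are smooth rational $(-2)$-curves whose dual graph is a Dynkin diagram.
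We have $\mm \sO_Y = \sO_Y(-Z)$, where the fundamental cycle $Z$ corresponds to the highest root~\cite{Art66, Lip69}.
Two numbers attached to the diagram will be needed:
\stepcounter{thm}
\begin{equation} \label{table}
\begin{array}{l|ccccc}
 & A_n & D_n & E_6 & E_7 & E_8 \\ \hline
|\det(E_i \cdot E_j)| & n + 1 & 4 & 3 & 2 & 1 \\
\text{coefficient of $Z$ at the branch vertex} & \text{none} & 2 & 3 & 4 & 6
\end{array}
\end{equation}

\section{Logarithmic extension from two-forms to one-forms}

\begin{thm}[Extension criterion] \label{ext}
Let $Y \to X$ be a log resolution of a normal surface singularity.
Assume the following.
\begin{itemize}
\item[(a)] Every $2$-form on $U$ has at most simple poles along $E$.
\item[(b)] For every component $C \subset E$ with $(K_Y + E) \cdot C > 0$, there is a function $h \in R$ with $0 < \ord_C h < p$.
\end{itemize}
Then every $1$-form $\alpha$ on $U$ extends to a section of $\Omega_Y^1(\log E)$.
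\end{thm}

\begin{proof}
Let $D$ be the smallest effective divisor supported on $E$ such that $\alpha$ is a section of $\Omega_Y^1(\log E)(D)$, and suppose that $D \ne 0$.
As $D^2 < 0$, some component $C$ of $D$ satisfies $D \cdot C < 0$.
Let $m \ge 1$ be its coefficient in $D$.
The residue along $C$ gives an exact sequence
\[ 0 \longrightarrow \mathscr L \longrightarrow \Omega_Y^1(\log E)(D) \big|_C \xrightarrow{\;\res\;} \sO_C(D) \longrightarrow 0, \]
and taking determinants shows that $\deg \mathscr L = (K_Y + E + D) \cdot C$.
By the minimality of $D$, the form $\alpha$ induces a nonzero section of the middle term.
This section lies in $\mathscr L$, because $\sO_C(D)$ has negative degree.
So $\deg \mathscr L \ge 0$, and hence $(K_Y + E) \cdot C > 0$.

Take $h$ as in~(b) and put $e = \ord_C h$.
At a general point of $C$, choose local parameters $t, s$ with $C = \{ t = 0 \}$.
Since the section above is nonzero and has residue zero, we can write
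\[ \alpha = t^{-m} (a \, \dd t + b \, \dd s), \qquad h = u t^e, \]
where $a, b, u$ are regular and $t$ divides neither $b$ nor $u$.
Therefore
\begin{align*}
\dd\alpha & = t^{-m-1} \, (-mb + \cdots) \, \dd t \wedge \dd s, \\
\dd h \wedge \alpha & = t^{e-m-1} \, (eub + \cdots) \, \dd t \wedge \dd s,
\end{align*}
where the dots denote multiples of $t$.
If $p \nmid m$, the first form has a pole of order $m + 1 \ge 2$ along $C$.
If $p \mid m$, then $0 < e < p \le m$, and the second form has a pole of order $m + 1 - e \ge 2$.
Both forms are regular on $U$, so this contradicts~(a).
\end{proof}

\section{Proofs of the main results}

\subsection*{Proof of Proposition~\ref{criterion}}

Let $Y$ be a log resolution on which all $1$-forms on $U$ are logarithmic.

\smallskip
\emph{Step 1: Every $1$-form $\alpha$ on $U$ is regular on $Y$.}
The residue of $\alpha$ along the complete curve $E_i$ is a constant $c_i \in k$.
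We have to show that all $c_i$ vanish.

Fix $j$, and choose a rational function $t$ with $\divisor t = E_j + G$, where $E_j$ is not a component of $G$.
Then $\beta = \alpha - c_j \dlog t$ has no pole along $E_j$, so it pulls back to a rational $1$-form on $E_j$.
At a point $y \in E_j$, choose a local equation $t_i$ for each $E_i$ (a unit if $y \notin E_i$) and write $t = t_j g$.
Then $g$ is a local equation for $G$, and
\[ \beta = \Big( \alpha - \sum_i c_i \dlog t_i \Big) + \sum_{i \ne j} c_i \dlog t_i - c_j \dlog g. \]
The form in parentheses is logarithmic with zero residues, hence regular at $y$.
In terms of local intersection numbers, we get
\[ \res_y \big( \beta|_{E_j} \big) = \sum_{i \ne j} c_i \, (E_i \cdot E_j)_y - c_j \, (G \cdot E_j)_y. \]
Now sum over $y$.
Since $G \cdot E_j = -E_j^2$, the residue theorem on $E_j$ yields
\[ \sum_i c_i \, (E_i \cdot E_j) = 0 \quad \text{in $k$.} \]
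This holds for every $j$, so all $c_i$ are zero by tameness.

\smallskip
\emph{Step 2: If $\sT_X$ is free, then $X$ is smooth.}
Let $\alpha_1, \alpha_2$ be a basis of $\Omega_U^1$.
By Step~1, these forms are regular on the minimal resolution outside a finite set, hence on all of it.
On that resolution, the canonical divisor $K = \divisor(\alpha_1 \wedge \alpha_2)$ is thus effective and exceptional.
Minimality gives $K^2 \ge 0$, and so $K = 0$.

Suppose that the minimal resolution has an exceptional curve $C$.
By adjunction $2 p_a(C) - 2 = C^2 < 0$, so $C \cong \mathbb P^1$.
Then $\alpha_1$ and $\alpha_2$ pull back to zero on $C$.
In other words, along $C$ they both take values in the conormal line bundle.
Hence $\alpha_1 \wedge \alpha_2$ vanishes along $C$, contradicting $K = 0$.
It follows that $X$ is its own minimal resolution. \qed

\subsection*{Proof of Theorem~\ref{rdp}}

Suppose that $\germ$ is an RDP outside~\eqref{list} and that $\sT_X$ is free.
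By~\eqref{table}, it is tame.
We check the hypotheses of Theorem~\ref{ext} on the minimal resolution.
The exceptional divisor $\divisor \omega$ is numerically trivial, hence zero, and this gives~(a).
If a component $C \subset E$ meets $\nu$ others, then $(K_Y + E) \cdot C = \nu - 2$.
So~(b) only concerns the branch vertex.
As $\mm \sO_Y = \sO_Y(-Z)$, some $h \in \mm$ vanishes there to the order given in~\eqref{table}, and outside~\eqref{list} that order is less than~$p$.
Theorem~\ref{ext} and Proposition~\ref{criterion} now show that $X$ is smooth, a contradiction.

For the converse, let $R = k[[x, y, z]]/(f)$ be normal, and assume that one partial derivative of $f$ is identically zero, say $f_z = 0$.
Then $f_x$ and $f_y$ have no common zero on $U$.
So the vector fields $\partial_z$ and $f_y \partial_x - f_x \partial_y$ form a basis of $\sT_U$, and hence of the reflexive sheaf $\sT_X$ (compare~\cite{Lip65, Sch06}).
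Each entry of~\eqref{list} is realized by an equation of this kind~\cite{Art77}:
\[ \begin{array}{l|l|l|l}
\text{type} & p & f & \text{zero derivative} \\ \hline
A_n & p \mid n + 1 & xy + z^{n+1} & f_z \\
D_{2r}^0, \; r \ge 2 & 2 & z^2 + x^2 y + x y^r & f_z \\
D_{2r+1}^0, \; r \ge 2 & 2 & z^2 + x^2 y + y^r z & f_x \\
E_6^0 & 2 & z^2 + x^3 + y^2 z & f_y \\
E_6^0 & 3 & z^2 + x^3 + y^4 & f_x \\
E_7^0 & 2, 3 & z^2 + x^3 + x y^3 & f_z, f_y \text{ respectively} \\
E_8^0 & 2, 3, 5 & z^2 + x^3 + y^5 & f_z, f_x, f_y \text{ respectively}
\end{array} \]
This completes the proof. \qed

\subsection*{Proof of Theorem~\ref{lc}}

Assume that $X$ is singular.
On the minimal resolution, write $K_Y = \divisor \omega = A - B$, where $A$ and $B$ are effective and have no common component.
Then $0 \le K_Y \cdot A \le A^2$, so $A = 0$.
A component $C \subset E$ not contained in $B$ is disjoint from $B$, because $B \cdot C = -K_Y \cdot C \le 0$.
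Moreover $E$ is connected, and $B$ is reduced since $X$ is log canonical.
Hence $B = 0$ or $B = E$.

If $B = 0$, then $\germ$ is an RDP, and it belongs to~\eqref{list} by Theorem~\ref{rdp}.

Suppose that $B = E$, that is, $\divisor \omega = -E$.
If we blow up a point where $E$ has multiplicity $\mu \ge 2$, then $\omega$ has a pole of order $\mu - 1 \ge 1$ along the new curve.
This pole is simple because $X$ is log canonical, so the equality $\divisor \omega = -E$ persists.
It therefore holds on a log resolution.
There, hypothesis~(a) of Theorem~\ref{ext} is satisfied and hypothesis~(b) is vacuous.
By Proposition~\ref{criterion}, $X$ is smooth, contrary to our assumption. \qed

\appendix

\section{Computations on the tame exceptions} \label{app}

We deduce Corollary~\ref{seven} from Theorem~\ref{lc}.
The tame entries of~\eqref{list} are $E_6, E_8$ for $p = 2$, then $E_7, E_8$ for $p = 3$, and $E_8$ for $p = 5$.
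By~\cite{Art77} they comprise fourteen complete local rings $R = k[[x, y, z]]/(f)$.
The five with superscript $0$ were treated above, so nine remain.

Identify a vector field with a triple $(a, b, c) \in R^3$ such that
\stepcounter{thm}
\begin{equation} \label{syz}
a f_x + b f_y + c f_z = 0.
\end{equation}
Since $\nabla f = (f_x, f_y, f_z)$ has no zero on $U$, two triples $v, w$ form a basis of $\sT_X$ if and only if their cross product $v \times w$ is a unit multiple of $\nabla f$.

\subsection*{Odd characteristic}

Here $f = z^2 + g(x, y)$, so $f_z \notin \mm^2$.
If $\sT_X$ is free, the cross product criterion shows that $a$ or $b$ is a unit for some vector field.
Setting $z = 0$ in~\eqref{syz}, we get $g_x \in (g, g_y)$ or $g_y \in (g, g_x)$ in $k[[x, y]]$.
This is false in all four cases.
\begin{itemize}
\item $E_7^1$ and $E_8^2$, $p = 3$: $g = x^3 + x y^3 + x^2 y^2$ and $g = x^3 + y^5 + x^2 y^2$.
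The initial forms of $g, g_x, g_y$ are linearly independent cubics.
\item $E_8^1$, $p = 3$: $g = x^3 + y^5 + x^2 y^3$.
We have $g_x \notin (x^2, y^4) \supset (g, g_y)$ and $g_y \notin (x, y^5) \supset (g, g_x)$.
\item $E_8^1$, $p = 5$: $g = x^3 + y^5 + x y^4$.
We have $g_x \notin (x, y)^3 \supset (g, g_y)$ and $g_y \notin (x^2, y^4) \supset (g, g_x)$.
\end{itemize}

\subsection*{Characteristic two}

For $E_8^1$ and $E_8^2$ the tangent sheaf is free, because
\begin{align*}
\nabla(z^2 + x^3 + y^5 + x y^3 z) & = (y^3, \, y^2 z, \, x + y z^2) \times (y^2 z, \, x + y z^2, \, y + z^3), \\
\nabla(z^2 + x^3 + y^5 + x y^2 z) & = (y^2, \, z, \, x) \times (0, \, x, \, y^2).
\end{align*}
In the last three cases, lift~\eqref{syz} to $k[[x, y, z]]$ and compare the coefficients of the monomials listed below, none of which occurs in a multiple of $f$.
\[ \begin{array}{l|l|l|l}
 & f & \nabla f & \text{monomials} \\ \hline
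E_6^1 & z^2 + x^3 + y^2 z + xyz & (x^2 + yz, \, xz, \, y^2 + xy) & xz, \, xy, \, x y^2, \, y^3 \\
E_8^3 & z^2 + x^3 + y^5 + y^3 z & (x^2, \, y^4 + y^2 z, \, y^3) & y^2 z, \, y^3, \, x y^3 \\
E_8^4 & z^2 + x^3 + y^5 + xyz & (x^2 + yz, \, y^4 + xz, \, xy) & xz, \, xy, \, x^2 y, \, y^2 z
\end{array} \]
This shows that $b$ and $c$ have no constant term, and that the coefficient of $x$ in $c$ is zero.
So in $R/(y, z) = k[x]/(x^3)$, every vector field has $b \in (x)$ and $c \in (x^2)$.
The first entry of $v \times w$ thus vanishes in this ring for all vector fields $v, w$, whereas $f_x = x^2$ does not.
Hence $\sT_X$ is not free.

\subsection*{$F$-purity}

A normal $F$-pure singularity with free tangent sheaf has Cartier canonical divisor, and is therefore log canonical~\cite[Thm.~3.3]{HW02}.
By Fedder's criterion~\cite{Fed83}, $k[[x, y, z]]/(f)$ is $F$-pure if and only if $f^{p-1} \notin (x^p, y^p, z^p)$.
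Modulo this ideal, the seven exceptional equations become $0$ for $p = 2$, $z^2$ for $p = 3$, and $z^2 + x^3$ for $p = 5$.
In each case the $(p-1)$-st power lies in the ideal, so none of the seven is $F$-pure. \qed

\begin{thebibliography}{Wah85}

\bibitem[Art66]{Art66}
M.~Artin, \emph{On isolated rational singularities of surfaces}, Amer. J. Math. \textbf{88} (1966), 129--136.

\bibitem[Art77]{Art77}
M.~Artin, \emph{Coverings of the rational double points in characteristic $p$}, Complex analysis and algebraic geometry, Cambridge Univ. Press, 1977, 11--22.

\bibitem[Dru14]{Dru14}
S.~Druel, \emph{The Zariski--Lipman conjecture for log canonical spaces}, Bull. Lond. Math. Soc. \textbf{46} (2014), 827--835.

\bibitem[Fed83]{Fed83}
R.~Fedder, \emph{$F$-purity and rational singularity}, Trans. Amer. Math. Soc. \textbf{278} (1983), 461--480.

\bibitem[Gra21]{Gra21}
P.~Graf, \emph{Differential forms on log canonical spaces in positive characteristic}, J. Lond. Math. Soc. (2) \textbf{104} (2021), 2208--2239.

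\bibitem[Gra22]{Gra22}
P.~Graf, \emph{The violation of the Lipman--Zariski conjecture in positive characteristic}, arXiv:2201.06646.

\bibitem[GK14]{GK14}
P.~Graf and S.~J.~Kov\'acs, \emph{An optimal extension theorem for $1$-forms and the Lipman--Zariski conjecture}, Doc. Math. \textbf{19} (2014), 815--830.

\bibitem[HW02]{HW02}
N.~Hara and K.-i.~Watanabe, \emph{$F$-regular and $F$-pure rings vs.\ log terminal and log canonical singularities}, J. Algebraic Geom. \textbf{11} (2002), 363--392.

\bibitem[Hir19]{Hir19}
M.~Hirokado, \emph{Further evaluation of Wahl vanishing theorems for surface singularities in characteristic $p$}, Michigan Math. J. \textbf{68} (2019), 621--636.

\bibitem[Kaw22]{Kaw22}
T.~Kawakami, \emph{Extendability of differential forms via Cartier operators}, arXiv:2207.13967.

\bibitem[Kaw26]{Kaw26}
T.~Kawakami, \emph{Differential forms on $F$-singularities}, arXiv:2612.29849.

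\bibitem[KS21]{KS21}
S.~Kebekus and C.~Schnell, \emph{Extending holomorphic forms from the regular locus of a complex space to a resolution of singularities}, J. Amer. Math. Soc. \textbf{34} (2021), 315--368.

\bibitem[Kun76]{Kun76}
E.~Kunz, \emph{On Noetherian rings of characteristic $p$}, Amer. J. Math. \textbf{98} (1976), 999--1013.

\bibitem[Lip65]{Lip65}
J.~Lipman, \emph{Free derivation modules on algebraic varieties}, Amer. J. Math. \textbf{87} (1965), 874--898.

\bibitem[Lip69]{Lip69}
J.~Lipman, \emph{Rational singularities, with applications to algebraic surfaces and unique factorization}, Publ. Math. IH\'ES \textbf{36} (1969), 195--279.

\bibitem[Lip78]{Lip78}
J.~Lipman, \emph{Desingularization of two-dimensional schemes}, Ann. of Math. \textbf{107} (1978), 151--207.

\bibitem[Ope26]{Ope26}
OpenAI, \emph{A singular normal affine surface with free tangent sheaf}, preprint, September 2026, \url{https://github.com/openai/math}.

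\bibitem[Sch06]{Sch06}
S.~Schr\"oer, \emph{Singularities appearing on generic fibers of morphisms between smooth schemes}, arXiv:math/0608015.

\bibitem[vSS85]{vSS85}
D.~van Straten and J.~Steenbrink, \emph{Extendability of holomorphic differential forms near isolated hypersurface singularities}, Abh. Math. Sem. Univ. Hamburg \textbf{55} (1985), 97--110.

\bibitem[Wah75]{Wah75}
J.~Wahl, \emph{Vanishing theorems for resolutions of surface singularities}, Invent. Math. \textbf{31} (1975), 17--41.

\bibitem[Wah85]{Wah85}
J.~Wahl, \emph{A characterization of quasi-homogeneous Gorenstein surface singularities}, Compositio Math. \textbf{55} (1985), 269--288.

\end{thebibliography}

\end{document}
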